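\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mass}{\mathrm{mass}_b}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bl}{\mathbf{l}}

\begin{document}

\title[Divergence of the Sum Over AF Gravitational Instantons]{Mass, Topology, and the Divergence of the Sum Over AF Gravitational Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count asymptotically flat (AF) toric gravitational instantons according to their mass, keeping the geometry at infinity fixed. Whenever the end is twisted by a nontrivial rotation, the number of instantons with mass at most $\mu$ grows faster than every exponential function of $\mu$. Hence the Gibbons--Hawking sum over Ricci flat saddles for hot rotating flat space diverges at every temperature, although each of the saddles responsible has positive action. The logarithm of the count is comparable to $\mu^2$ if the rotation number is badly approximable, and equals $\mu^{2+o(1)}$ for almost every rotation number. The upper bound comes from a quantitative positive mass theorem: the mass of a toric AF instanton is at least an explicit constant times the square root of its Euler characteristic. The square root is optimal.
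\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Positive mass theorems in four dimensions owe much of their motivation to Euclidean quantum gravity. Gibbons--Hawking \cite{GH} proposed to approximate the partition function by a sum of terms $e^{-I}$, one for each Ricci flat manifold with prescribed asymptotics, where the action $I$ is a multiple of the mass. The positive action conjecture of Gibbons--Hawking--Perry \cite{GHP}, proved by Schoen--Yau \cite{SY}, implies that for a Euclidean end the only term is flat space. At finite temperature the end is instead asymptotically flat, and there are further terms. These include the Schwarzschild instanton studied by Gross--Perry--Yaffe \cite{GPY}, the Kerr and Chen--Teo \cite{CT} families, and the infinite sequence found by Li--Sun \cite{LS1}. All of these are toric, and Alaee--Khuri--Kunduri \cite{AKK} have shown that each minimizes mass among toric metrics of nonnegative scalar curvature with the same rod data.

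The comparison theorem of \cite{AKK} treats one rod data set at a time. Here we compare different topologies, and ask two questions. How much mass does topology cost? Is the cost high enough for the sum over instantons to converge?

\begin{definition}\label{def}
For $\beta\in\R$ consider the flat metric
\begin{equation}\label{model}
b=d\rho^2+dz^2+\rho^2(d\phi^1+\beta\, d\phi^2)^2+(d\phi^2)^2,
\end{equation}
where $\rho\geq0$, $z\in\R$, and $\phi^1,\phi^2$ have period $2\pi$. A \emph{toric AF$_\beta$ instanton} is a smooth, complete, simply connected, Ricci flat 4-manifold $(M,g)$ with an effective isometric $T^2$ action, whose end is equivariantly asymptotic to $b$ in the sense of \cite{AKK}. Its mass is
\begin{equation}\label{massdef}
\mass(M,g)=\lim_{r\to\infty}\frac1{4\pi}\int_{\mathcal S_r}\left(\operatorname{div}_b g-d\operatorname{Tr}_b g\right)(\partial_r)\,d\mathcal V,
\end{equation}
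where $\mathcal S_r$ is a level set of $r=\sqrt{\rho^2+z^2}$. We write $\cN_\beta(\mu)$ for the number of equivariant diffeomorphism types, up to automorphisms of $T^2$, that carry a toric AF$_\beta$ instanton of mass at most $\mu$.
\end{definition}

\begin{remark}
The model \eqref{model} is the quotient of $\R^3\times\R$ by a rotation through angle $2\pi\beta$ combined with a translation by $2\pi$, so only $\beta$ modulo $1$ matters. A translation by $2\pi\ell$, corresponding to temperature $(2\pi\ell)^{-1}$, is obtained by scaling. This multiplies all masses by $\ell^2$.
\end{remark}

With Newton's constant $\mathsf G$, the Gibbons--Hawking action of the scaled instanton is $\ell^2\mass(M,g)/4\mathsf G$. The toric part of the saddle point sum is therefore
\begin{equation}\label{Z}
\mathcal Z_\beta=\sum_{(M,g)}\exp\left(-\frac{\ell^2}{4\mathsf G}\,\mass(M,g)\right),
\end{equation}
taken over isometry classes of toric AF$_\beta$ instantons. When $\beta\in\Z$, Andersson--Dahl--Nilsson \cite{ADN} have shown that Schwarzschild is the only term. Our main result is that any amount of rotation destroys convergence.

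\begin{theorem}\label{main}
Let $\beta\in\R\setminus\Z$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There is a constant $c=c(\beta)>0$ such that for all large $\mu$,
\begin{equation}\label{count1}
\mu\, e^{c\sqrt{\log\mu}}\leq\log\cN_\beta(\mu)\leq 3\mu^2 .
\end{equation}
In particular $\mathcal Z_\beta=\infty$ for all $\ell>0$ and $\mathsf G>0$.
\item Suppose that for some $c_0>0$ and $\epsilon\in[0,\frac12]$,
\begin{equation}\label{dio}
|p+q\beta|\geq c_0\,q^{-1-\epsilon}\qquad\text{for all }p,q\in\Z\text{ with }q\geq1 .
\end{equation}
Then $\log\cN_\beta(\mu)\geq c\,\mu^{2/(1+2\epsilon)}$ for some $c>0$ and all large $\mu$. Thus $\log\cN_\beta(\mu)$ is comparable to $\mu^2$ when $\beta$ is badly approximable, and $\log\cN_\beta(\mu)=\mu^{2+o(1)}$ for almost every $\beta$.
\end{enumerate}
\end{theorem}

Instantons with less symmetry can only add positive terms, so the full sum over Ricci flat saddles diverges as well. The upper bound in \eqref{count1} rests on the following answer to the first question.

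\begin{theorem}\label{masschi}
For every $\beta$, every toric AF$_\beta$ instanton satisfies
\begin{equation}\label{masschiineq}
\mass(M,g)\geq\frac{\pi^{3/2}}{4\sqrt e}\,\sqrt{\chi(M)} .
\end{equation}
If $\beta$ is badly approximable, there are toric AF$_\beta$ instantons with arbitrarily large Euler characteristic and $\mass(M,g)\leq C(\beta)\sqrt{\chi(M)}$.
\end{theorem}

As $\beta\to0$ the Li--Sun instantons separate into Taub--NUT, Schwarzschild, and Taub--Bolt pieces \cite{LS1}, each carrying a definite mass. This suggests that mass should grow linearly with $\chi$, in which case \eqref{Z} would be expected to converge at low temperature. For fixed $\beta\notin\Z$ the linear law fails, because a long chain of small bolts has mass per bolt tending to zero.

That the number of topologies can overwhelm the action is known for negative cosmological constant, through work of Carlip \cite{Carlip}, Ratcliffe--Tschantz \cite{RT}, and Anderson--Carlip--Ratcliffe--Surya--Tschantz \cite{ACRST}. Those arguments are based on hyperbolic manifolds. We know of no earlier result of this type for Ricci flat metrics, nor of an earlier estimate for the growth of the mass along the Li--Sun sequence. Three limitations should be noted. The sum \eqref{Z} uses only the classical action, and we make no claim about loop corrections. The upper bounds are proved only in the toric class. Finally, the exact growth rate remains open for rational and for very well approximable $\beta$.

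Our instantons are found by maximizing the total mass of \cite{AKK} over the rod lengths, and their masses are bounded by inserting explicit test maps into the comparison inequality. Several ingredients have antecedents. Harmonic maps with prescribed rod data come from Kunduri--Lucietti \cite{KL} and Li--Sun \cite{LS1}, and the comparison inequality from Schoen--Zhou \cite{SZ} and \cite{AKK}. The relation between angle defects and the variation of energy under motion of the singular points was used for black holes by Han--Khuri--Weinstein--Xiong \cite{HKWX}. As reported in \cite[Introduction]{ADN}, Aksteiner has described smooth AF solitons as critical points of a convex potential, and has obtained an existence criterion under comparison hypotheses. Rod structures built from three pairwise unimodular vectors appear in Li--Sun \cite{LS2}. Estimates for the Weyl curvature of toric Einstein metrics, closely related to Lemma \ref{schwarz} below, appear there and in Broder--Lafuente \cite{BL}.

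The remaining sections are arranged as follows. Section \ref{sec2} records what we need from the literature. In Section \ref{sec3} we prove a gradient bound for the harmonic map and derive its consequences. Section \ref{sec4} studies the total mass as a function of the rod lengths, and Section \ref{sec5} bounds this function from above. The two theorems are proved in Section \ref{sec6}, and Section \ref{sec7} contains examples.

\section{Background and Setup}\label{sec2}

\subsection{Rod data}
Identify $v=(v^1,v^2)\in\Z^2$ with the Killing field $v^1\partial_{\phi^1}+v^2\partial_{\phi^2}$, and set
\begin{equation}
a(v)=v^1+\beta v^2,\qquad \tau(v)=v^2,\qquad\text{so that}\qquad \det(v,w)=a(v)\tau(w)-\tau(v)a(w).
\end{equation}
A \emph{word} is a sequence $v_0,\dots,v_N$ of primitive vectors with $v_0=v_N=(1,0)$, in which consecutive vectors are not parallel. It is \emph{admissible} if $|\det(v_{k-1},v_k)|=1$ for all $k$. A \emph{rod data set} consists of a word and corners $z_1<\dots<z_N$ on the axis $\{\rho=0\}$. The corners divide the axis into rods $\Gamma_0,\dots,\Gamma_N$, and the finite rods have lengths $l_i=z_{i+1}-z_i$. We write $v(z)=v_i$ for $z\in\Gamma_i$, and $r_k$ for the Euclidean distance to the corner $z_k$. The empty data set $N=0$ corresponds to $b$.

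An admissible word with $N\geq2$ defines a simply connected toric manifold $M$ with $\chi(M)=N$. Over a finite rod $\Gamma_i$ lies a 2-sphere, whose self-intersection number $e_i$ satisfies $|e_i|=|\det(v_{i-1},v_{i+1})|$. The sequence $(e_i)$ determines the equivariant diffeomorphism type, and the type determines $(|e_i|)$ up to reversal \cite{OR}.

\subsection{Toric harmonic maps}
A toric AF$_\beta$ instanton has a rod data set with admissible word, and global coordinates in which
\begin{equation}\label{metric}
g=e^{2\alpha}(d\rho^2+dz^2)+\rho\,\Phi,\qquad \rho\,\Phi=e^{-y}(dt-\xi\,d\psi)^2+\rho^2e^{y}d\psi^2,
\end{equation}
where $\psi=\phi^1+\beta\phi^2$ and $t=\phi^2$; see \cite{AKK,ADN,KL}. We regard the unimodular form $\Phi$ as the point $(\xi,Y)=(\xi,\rho e^y)$ of the hyperbolic plane $\mathbb H^2$, with metric $Y^{-2}(d\xi^2+dY^2)$. The model $b$ gives $\Phi_b=(0,\rho)$. For each $v\neq0$,
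\begin{equation}\label{busemann}
B_v(\Phi)=\log\Phi(v,v)=\log\left(\frac{(\tau(v)-\xi a(v))^2}{Y}+Ya(v)^2\right)
\end{equation}
is a Busemann function. It is convex, has unit gradient, and tends to $-\infty$ along geodesic rays ending at an ideal point $[v]$.

Let $\Delta_2=\partial_\rho^2+\partial_z^2$, and let $\Delta_n=\Delta_2+(n-2)\rho^{-1}\partial_\rho$ be the Laplacian of $\R^n$ on axisymmetric functions. Subscripts $\rho,z$ denote derivatives. The Ricci flat equations say that $\Phi$ is an axisymmetric harmonic map on the complement of the axis in $\R^3$, and that
\begin{equation}\label{quad}
\alpha_\rho=\frac\rho4\left(|\Phi_\rho|^2-|\Phi_z|^2\right)-\frac1{4\rho},\qquad \alpha_z=\frac\rho2\langle\Phi_\rho,\Phi_z\rangle .
\end{equation}
They imply
\begin{equation}\label{lap}
\Delta_2\alpha=\frac14\left(\rho^{-2}-|d\Phi|^2\right),\qquad \Delta_3\alpha=-\frac12|\Phi_z|^2,\qquad \Delta_3y=-\frac{|\nabla\xi|^2}{Y^2}.
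\end{equation}

We use the following result of Li--Sun \cite[Theorem 4.24, Section 4.2, Proposition A.1]{LS1}. See also \cite[Theorem 1.2]{KL}, and \cite{ADN} where these solutions are given in closed form.

\begin{theorem}\label{background}
For each rod data set there is a unique harmonic map $\Phi$ with $\dist(\Phi,\Phi_b)\to0$ at infinity that stays at bounded distance from the following flat models near the axis. At an interior point of $\Gamma_i$ the model is $\rho\Phi=\operatorname{diag}(\rho^2,1)$, in a unimodular basis starting with $v_i$. At $z_k$ it is $\rho\Phi=\operatorname{diag}(r_k+z-z_k,\,r_k-z+z_k)$, in a unimodular basis of real multiples of $v_{k-1},v_k$. If $\alpha$ solves \eqref{quad} and vanishes at infinity, then the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The logarithmic angle defect
\begin{equation}\label{defect}
\vartheta_i=\lim_{\rho\to0}\left(\alpha-\log\frac{|v_i|_g}{\rho}\right)
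\end{equation}
is constant along $\Gamma_i$, and $\vartheta_0=\vartheta_N=0$. The metric \eqref{metric} extends smoothly across the interior of $\Gamma_i$ if $\Z^2$ is replaced by a lattice in which $e^{\vartheta_i}v_i$ is primitive. It extends smoothly across $z_k$ for the lattice generated by $e^{\vartheta_{k-1}}v_{k-1}$ and $e^{\vartheta_k}v_k$.
\item As $r\to\infty$ we have $|y|+\rho^{-1}|\xi|=O(r^{-1})$ and $|\nabla y|+\rho^{-1}|\nabla\xi|=O(r^{-2})$.
\end{enumerate}
If the word is admissible and all $\vartheta_i$ vanish, then $g$ is a toric AF$_\beta$ instanton.
\end{theorem}

We call this the \emph{equilibrium solution} of the rod data set. By uniqueness, every toric AF$_\beta$ instanton is of this form.

Part (a) shows that near an interior point of $\Gamma_i$ the function $\alpha$ is smooth in $(\rho^2,z)$, and that $|\rho\Phi_\rho-\nabla B_{v_i}|\to0$ as $\rho\to0$. Comparison with flat $\R^4$ shows that near a corner $\alpha-\log(|v(z)|_g/\rho)$ is bounded, and
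\begin{equation}\label{corner}
e^{2\alpha}=\frac{D_k+o(1)}{2r_k},\qquad D_k=e^{\vartheta_{k-1}+\vartheta_k}\,|\det(v_{k-1},v_k)| .
\end{equation}
Part (b), \eqref{quad}, and \eqref{lap} give $\Delta_3y=O(r^{-4})$ and $\nabla(\alpha-y/2)=O(r^{-3})$. Hence for some constant $m$,
\begin{equation}\label{expansion}
y=\frac{2m}{r}+O_1(r^{-3/2}),\qquad \alpha=\frac mr+O_1(r^{-3/2}),
\end{equation}
where $O_1$ indicates that the estimate may be differentiated once. Evaluating \eqref{massdef} as in \cite[Section 5]{AKK} yields $\mass(M,g)=4\pi m$.

\section{A Gradient Bound for the Harmonic Map}\label{sec3}

Throughout this section $(\Phi,\alpha)$ is an equilibrium solution, with arbitrary angle defects. Let $i$ be the complex structure of $\mathbb H^2$, and define the sections $P_\pm=\rho(\Phi_\rho\mp i\Phi_z)$ of $\Phi^*T\mathbb H^2$. If $J$ is the Jacobian of $\Phi$, then $|P_\pm|^2=\rho^2(|d\Phi|^2\pm2J)$.

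The surfaces orthogonal to the torus orbits are totally geodesic. Their Gauss curvature is $K=-e^{-2\alpha}\Delta_2\alpha$. The curvature of their normal bundle is $-\frac14[\Phi^{-1}\Phi_\rho,\Phi^{-1}\Phi_z]\,d\rho\wedge dz$, so with a suitable orientation the normal curvature is $K^\perp=\frac12e^{-2\alpha}J$. Thus
\begin{equation}\label{curv}
|P_\pm|^2-1=4\rho^2e^{2\alpha}\left(K\pm K^\perp\right).
\end{equation}

\begin{lemma}\label{schwarz}
We have $|P_\pm|\leq1$. In particular $\rho\,|d\Phi|\leq1$.
\end{lemma}

\begin{proof}
Since $K$ and $K^\perp$ are components of the Riemann tensor in an orthonormal frame, they are locally bounded up to the axis by Theorem \ref{background}(a). As $\rho e^\alpha\to0$ at every axis point, including corners, \eqref{curv} shows that $|P_\pm|\to1$ there. The same limit holds at infinity by part (b).

Let $\mathcal D_\pm=\nabla_\rho\pm i\nabla_z$. The harmonic map equation $\nabla_\rho(\rho\Phi_\rho)+\nabla_z(\rho\Phi_z)=0$ and the identity $\nabla_\rho\Phi_z=\nabla_z\Phi_\rho$ give
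\begin{equation}
\mathcal D_+P_+=\frac{P_+-P_-}{2\rho},\qquad \mathcal D_-P_-=\frac{P_--P_+}{2\rho}.
\end{equation}
Where $P_+\neq0$ put $w=P_-/P_+$, so that $\mathcal D_+P_+/P_+=(1-w)/2\rho$. Differentiating $|P_+|^2$ shows that $\mathcal D_-P_+/P_+=2\mathcal D_-\log|P_+|-(1-\bar w)/2\rho$, and therefore
\begin{equation}
\mathcal D_-w=\frac{2w-1-|w|^2}{2\rho}-2w\,\mathcal D_-\log|P_+|,\qquad
\mathcal D_-\left(\frac{1-w}{2\rho}\right)=\frac{|w|^2-1}{4\rho^2}+\frac w\rho\,\mathcal D_-\log|P_+| .
\end{equation}
Because the target has curvature $-1$, we also have $\operatorname{Re}\mathcal D_-(\mathcal D_+P_+/P_+)=\Delta_2\log|P_+|-J$. Using $4\rho^2J=|P_+|^2-|P_-|^2$ we arrive at
\begin{equation}\label{bochner}
\Delta_2\log|P_+|-\frac1\rho\operatorname{Re}\left(w\,\mathcal D_-\log|P_+|\right)=\frac{\left(|P_+|^2-|P_-|^2\right)\left(1-|P_+|^{-2}\right)}{4\rho^2}.
\end{equation}
Replacing $z$ by $-z$ gives the corresponding equation for $P_-$.

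Suppose that $F=\sup\max(|P_+|,|P_-|)>1$. The supremum is then attained at an interior point, say by $|P_+|$. Near any point where $|P_+|=F$, the function $h=\log F-\log|P_+|$ is nonnegative, and the right side of \eqref{bochner} is at least $-Ch$ because $|P_-|\leq F$. By the strong maximum principle $h$ vanishes near that point. Hence $|P_+|\equiv F$, which contradicts the boundary values.
\end{proof}

\begin{proposition}\label{alpha}
The conformal factor has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Delta_2\alpha\geq0$ and $-\frac1{2\rho}\leq\alpha_\rho\leq0$.
\item On $\R^3$, $\alpha(x)=\int|x-x'|^{-1}d\nu(x')$ for a nonnegative measure $\nu$ of total mass $m$. Moreover $\iint\rho|\Phi_z|^2\,d\rho\,dz\leq4m$.
\item $\Delta_2(\rho e^{4\alpha})=\rho\,\Delta_4e^{4\alpha}\leq0$.
\item $\displaystyle e^{4\alpha}\geq1+\sum_{k=1}^N\frac{D_k^2}{4r_k^2}$.
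\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{schwarz}, \eqref{quad}, and \eqref{lap}. By \eqref{lap} and \eqref{corner}, $\alpha$ is superharmonic on all of $\R^3$. So (ii) follows from \eqref{expansion} and the Riesz representation.

For (iii) let $\tilde\alpha=\alpha+\frac14\log\rho$. Then $\Delta_2\tilde\alpha=-\frac14|d\Phi|^2$, and \eqref{quad} gives $|\nabla\tilde\alpha|\leq\frac\rho4|d\Phi|^2$. Therefore
\begin{equation}
\Delta_2e^{4\tilde\alpha}\leq e^{4\tilde\alpha}|d\Phi|^2\left(\rho^2|d\Phi|^2-1\right)\leq0 .
\end{equation}

For (iv), let $H$ denote the right side of the asserted inequality, and note that $\Delta_2(\rho H)=0$. Fix $\delta\in(0,1)$. The superharmonic function $\rho e^{4\alpha}-(1-\delta)\rho H$ tends to zero at interior points of rods. It is nonnegative near each corner by \eqref{corner}, and near infinity by \eqref{expansion}. The minimum principle shows that it is nonnegative everywhere, and we let $\delta\to0$.
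\end{proof}

The next statement is known; see \cite[Appendix A]{LS2}. We include the short argument.

\begin{lemma}\label{selfint}
In a toric AF$_\beta$ instanton, $|e_i|\leq2$ for every finite rod.
\end{lemma}

\begin{proof}
In a Ricci flat 4-manifold, a totally geodesic surface satisfies $K\pm K^\perp=\langle W^\pm\omega^\pm,\omega^\pm\rangle$. Here $\omega^\pm$ are the unit self-dual and anti-self-dual forms determined by its tangent plane.

Let $\lambda_\pm$ denote these quantities for the sphere over $\Gamma_i$. At a point of this sphere, $W^\pm$ is trace-free and commutes with the rotations of the normal plane. Hence it equals $-\lambda_\pm/2$ on the orthogonal complement of $\omega^\pm$. Away from the two poles, this complement contains the forms of the limiting planes orthogonal to the orbits, since such a plane is spanned by one tangent and one normal vector. By \eqref{curv} and Lemma \ref{schwarz} we get $\lambda_\pm\geq0$. Integrating over the sphere gives $2\pi(2\pm e_i)\geq0$.
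\end{proof}

We now turn to the dependence on the rod data. The proof of the next lemma adapts Weinstein's uniqueness argument \cite{W}.

\begin{lemma}\label{distance}
Let $\Phi,\Phi'$ be the harmonic maps of two rod data sets, and let $E=\{z\mid v(z)\neq\pm v'(z)\}$. Then
\begin{equation}\label{distineq}
\dist(\Phi,\Phi')\leq\int_E\frac{d\zeta}{\sqrt{\rho^2+(z-\zeta)^2}}\leq\frac{|E|}\rho .
\end{equation}
In particular $2m\leq\sum_il_i$.
\end{lemma}

\begin{proof}
Let $h$ be the distance minus the integral. It is subharmonic in $\R^3$ away from the axis, and tends to zero at infinity. Lemma \ref{schwarz} gives $\dist(\Phi,\Phi')\leq2\log(1/\rho)+C$ on bounded sets. Near an interior point of $E$ the integral equals $2\log(1/\rho)+O(1)$, while near a non-corner axis point outside $E$ the distance is bounded. So $h$ is locally bounded above away from the corners of the two data sets, and extends subharmonically across that part of the axis.

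At distance $s$ from a corner, the mean value inequality on a ball of radius $s/2$ gives $h\leq C\log(1/s)$. This is $o(1/s)$, so the corners are removable as well, and $h\leq0$. The last statement follows from \eqref{expansion} by taking $\Phi'=\Phi_b$, since $|y|\leq\dist(\Phi,\Phi_b)$.
\end{proof}

Fix a word and put $z_1=0$. To a length vector $\bl=(l_1,\dots,l_{N-1})\in[0,\infty)^{N-1}$ we associate the rod data set obtained by deleting the rods of length zero and merging neighbors with parallel vectors. Denote its equilibrium solution by $(\Phi^{\bl},\alpha^{\bl})$.

\begin{lemma}\label{continuity}
If $\bl^j\to\bl$, then $\alpha^{\bl^j}\to\alpha^{\bl}$ pointwise on $\{\rho>0\}$, and $\vartheta_i(\bl^j)\to\vartheta_i(\bl)$ whenever $l_i>0$.
\end{lemma}

\begin{proof}
Write $(\Phi^j,\alpha^j)$ and $(\Phi,\alpha)$ for the solutions. The sets $E_j$ of Lemma \ref{distance} satisfy $|E_j|\to0$. On the disk of radius $\rho/2$ about $(\rho,z)$, Lemma \ref{schwarz} and interior elliptic estimates bound the second derivatives of both maps by $C\rho^{-2}$. Interpolating with \eqref{distineq} and using \eqref{quad} gives $|\alpha^j_\rho-\alpha_\rho|\leq C|E_j|^{1/2}\rho^{-3/2}$. For $\rho\leq|E_j|$ this bound is immediate from Proposition \ref{alpha}(i). Integrating from $\rho=\infty$ produces
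\begin{equation}\label{alphaconv}
|\alpha^j-\alpha|\leq C|E_j|^{1/2}\rho^{-1/2}.
\end{equation}

Let $x$ be an interior point of $\Gamma_i$. A fixed neighborhood of $x$ contains no corner for large $j$. There the even extension of $\alpha^j$ is subharmonic in $\R^2$, and $e^{4\alpha^j}$ is superharmonic in $\R^4$. Thus $\alpha^j(x)$ is at most the average of $\alpha^j$ over a small disk, and $e^{4\alpha^j(x)}$ is at least the average of $e^{4\alpha^j}$ over a small ball. Let $j\to\infty$, using \eqref{alphaconv} for the first average and Fatou's lemma for the second, and then shrink the disk and the ball. This shows that $\alpha^j(x)\to\alpha(x)$. By \eqref{distineq}, $B_{v_i}(\Phi^j)-B_{v_i}(\Phi)\to0$ uniformly near $x$, and the claim follows from \eqref{defect}.
\end{proof}

\section{The Total Mass Functional}\label{sec4}

For a fixed word and $\bl\in(0,\infty)^{N-1}$, define
\begin{equation}\label{totalmass}
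\cM(\bl)=2m-\sum_{i=1}^{N-1}\vartheta_il_i ,
\end{equation}
where $m$ and $\vartheta_i$ belong to the equilibrium solution. Then $2\pi\cM$ is the total mass of \cite{AKK}. For a locally Lipschitz map $\Phi$ from the open half-plane to $\mathbb H^2$, set
\begin{equation}\label{functional}
\cI(\Phi)=\lim_{Z\to\infty}\lim_{R\to\infty}\lim_{\varepsilon\to0}\int_{-Z}^Z\left[\frac14\int_\varepsilon^R\left(\rho|d\Phi|^2-\frac1\rho\right)d\rho+\frac12\Big(B_{v(z)}(\Phi(\varepsilon,z))-\log\varepsilon\Big)\right]dz ,
\end{equation}
provided that the limits exist. The last term is $\log(|v(z)|/\rho)$ at $\rho=\varepsilon$, with the norm taken in the fiber metric $\rho\Phi$. The following lemma is the form of the comparison theorem of \cite{AKK} that we need.

\begin{lemma}\label{comparison}
We have $\cI(\Phi^{\bl})=\cM(\bl)$. If $\dist(\Phi,\Phi^{\bl})\leq C(1+r)^{-1}$ and $\cI(\Phi)$ exists, then $\cI(\Phi)\geq\cM(\bl)$.
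\end{lemma}

\begin{proof}
By \eqref{lap}, the bulk integrand for $\Phi^{\bl}$ is the two-dimensional divergence of $\alpha\partial_\rho-\rho\nabla\alpha$. We integrate it over the rectangle $[\varepsilon,R]\times[-Z,Z]$. The side $\rho=\varepsilon$ and the last term of \eqref{functional} together give
\begin{equation}
\int_{-Z}^Z\left(\rho\alpha_\rho-\alpha+\log\frac{|v(z)|_g}\rho\right)\bigg|_{\rho=\varepsilon}dz\longrightarrow-\sum_i\vartheta_il_i ,
\end{equation}
by bounded convergence. According to \eqref{expansion}, the side $\rho=R$ contributes $O(Z/R)$, and each side $z=\pm Z$ contributes $m+O(Z^{-1/2})$ as $R\to\infty$. This proves the first statement.

Now write $\Phi=\exp_{\Phi^{\bl}}S$. The energy density and $B_v$ are convex along the geodesic homotopy from $\Phi^{\bl}$ to $\Phi$, so
\begin{equation}
|d\Phi|^2-|d\Phi^{\bl}|^2\geq2\langle d\Phi^{\bl},\nabla S\rangle,\qquad B_v(\Phi)-B_v(\Phi^{\bl})\geq\langle\nabla B_v,S\rangle .
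\end{equation}
Since $\Phi^{\bl}$ is harmonic, $\rho\langle d\Phi^{\bl},\nabla S\rangle$ is the divergence of $\rho\langle d\Phi^{\bl},S\rangle$. Hence the difference of the two integrals in \eqref{functional} is at least
\begin{equation}
\frac12\int_{-Z}^Z\langle\nabla B_{v(z)}-\rho\Phi^{\bl}_\rho,S\rangle\Big|_{\rho=\varepsilon}dz-\frac{CZ}R-\frac CZ ,
\end{equation}
where Lemma \ref{schwarz} and Theorem \ref{background}(b) were used on the other three sides. The integrand is bounded and tends to zero almost everywhere as $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{variation}
The function $\cM$ is $C^1$ on $(0,\infty)^{N-1}$, and $\partial\cM/\partial l_i=-\vartheta_i$.
\end{lemma}

\begin{proof}
Let $\eta(z)$ be smooth and increase from $0$ to $1$ within a compact subinterval of the interior of $\Gamma_i$. For small $s$ define $\Phi_s(\rho,z+s\eta(z))=\Phi^{\bl}(\rho,z)$. This map is a competitor in Lemma \ref{comparison} for the lengths $\bl+s\mathbf e_i$, where $\mathbf e_i$ is the $i$th coordinate vector. A change of variables and \eqref{quad} give
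\begin{equation}
\cI(\Phi_s)-\cM(\bl)=s\lim_{\varepsilon\to0}\int\eta'\left[\int_\varepsilon^\infty\alpha_\rho\,d\rho+\log\frac{|v_i|_g}{\rho}\bigg|_{\rho=\varepsilon}\right]dz+\frac{s^2}4\iint\frac{\eta'^2}{1+s\eta'}\,\rho|\Phi^{\bl}_z|^2\,d\rho\,dz .
\end{equation}
The first term is $-s\vartheta_i(\bl)$. The second is $O(s^2)$, locally uniformly in $\bl$, by Proposition \ref{alpha}(ii) and Lemma \ref{distance}. Applying this both at $\bl$ and at $\bl+s\mathbf e_i$ yields
\begin{equation}
-s\vartheta_i(\bl+s\mathbf e_i)-Cs^2\leq\cM(\bl+s\mathbf e_i)-\cM(\bl)\leq-s\vartheta_i(\bl)+Cs^2 .
\end{equation}
The result follows because $\vartheta_i$ is continuous, by Lemma \ref{continuity}.
\end{proof}

An upper bound for $\cM$ will now provide both a smooth instanton and an estimate for its mass.

\begin{proposition}\label{existence}
Let $v_0,\dots,v_N$ be an admissible word with $N\geq2$ and
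\begin{equation}\label{nocollapse}
\det(v_i,v_j)^2<j-i\qquad\text{whenever }j-i\geq2 .
\end{equation}
Suppose that $\cM(\bl)\leq C_0-\eta_0\sum_il_i$ for all $\bl$, with constants $C_0$ and $\eta_0>0$. Then this word carries a toric AF$_\beta$ instanton of mass at most $2\pi C_0$.
\end{proposition}

\begin{proof}
For $\delta\in(0,1)$ the function $\cM+\delta\sum_i\log l_i$ attains its maximum at some $\bl^\delta\in(0,\infty)^{N-1}$. These points remain bounded as $\delta\to0$, so along a sequence $\bl^\delta\to\bl\in[0,\infty)^{N-1}$. By Lemma \ref{variation},
\begin{equation}
\vartheta_i(\bl^\delta)=\delta/l_i^\delta>0,\qquad 1\leq i\leq N-1 .
\end{equation}
Thus $D_k\geq1$ at every corner for $\bl^\delta$. Moreover, Lemma \ref{continuity} shows that all angle defects of the limit solution vanish.

Suppose that some component of $\bl$ is zero. Then there are indices with $j-i\geq2$ such that $\Gamma_i$ and $\Gamma_j$ have positive or infinite length in the limit, while the $j-i$ corners between them converge to a single point. Let $r_*$ be the distance to that point. Proposition \ref{alpha}(iv) for $\bl^\delta$ and Lemma \ref{continuity} imply
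\begin{equation}
e^{4\alpha^{\bl}}\geq\frac{j-i}{4r_*^2}.
\end{equation}
If $v_i$ and $v_j$ are parallel, then the point is interior to a rod of the limit and $\alpha^{\bl}$ is bounded near it, a contradiction. Otherwise \eqref{corner} gives $\det(v_i,v_j)^2\geq j-i$, contrary to \eqref{nocollapse}.

Hence all $l_i$ are positive and all $\vartheta_i$ vanish. By Theorem \ref{background} we obtain an instanton, with mass $4\pi m=2\pi\cM(\bl)\leq2\pi C_0$.
\end{proof}

\section{Upper Bounds for the Total Mass}\label{sec5}

The maximizing lengths are unknown, so we need a bound that holds for all $\bl$. Divide the finite rods of a word into groups of consecutive rods, indexed by $\gamma$, and let $n_\gamma$ be the number of rods in a group.

\begin{proposition}\label{upper}
Suppose that for each group there are numbers $0<d_\gamma\leq Y_\gamma\leq R_\gamma$ and $\lambda_\gamma>0$ such that
\begin{equation}\label{conditions}
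a(v)^2+\frac{\tau(v)^2}{Y_\gamma^2}\leq e^{-2\lambda_\gamma}\ \text{ for all $v$ in the group},\qquad \sigma_\gamma\log\frac{Y_\gamma}{d_\gamma}<4\lambda_\gamma ,
\end{equation}
where $\sigma_\gamma=\log(Y_\gamma/d_\gamma)/\log(R_\gamma/d_\gamma)$, and $\sigma_\gamma=0$ if $d_\gamma=R_\gamma$. Then there is $\eta_0>0$ such that for all $\bl$,
\begin{equation}\label{upperineq}
\cM(\bl)\leq\sum_\gamma\left(R_\gamma+6n_\gamma d_\gamma\right)-\eta_0\sum_il_i .
\end{equation}
\end{proposition}

\begin{proof}
Let $I_\gamma$ be the union of the rods in a group, $L_\gamma$ its length, and $\mathcal C_\gamma$ the set of its $n_\gamma+1$ corners. Define
\begin{equation}
\delta_\gamma=\max\{\rho,\dist(z,I_\gamma)\},\qquad \nu_\gamma=\max\{\rho,\dist(z,\mathcal C_\gamma)\},
\end{equation}
\begin{equation}
y_\gamma=\sigma_\gamma\log_+\frac{R_\gamma}{\max\{\delta_\gamma,d_\gamma\}}+\log_+\frac{d_\gamma}{\nu_\gamma},\qquad y=\max_\gamma y_\gamma ,
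\end{equation}
where $\log_+=\max\{\log,0\}$. The gradients of the two terms in $y_\gamma$ are supported on essentially disjoint sets. The integral of $\rho$ over the curve $\{\delta_\gamma=t\}$ is $tL_\gamma+3t^2$, and over $\{\nu_\gamma=t\}$ it is at most $3(n_\gamma+1)t^2$. Since $\sigma_\gamma\leq1$, the coarea formula yields
\begin{equation}\label{outer}
\frac14\iint\rho|\nabla y|^2\,d\rho\,dz\leq\sum_\gamma\left(\frac{\sigma_\gamma L_\gamma}{4}\log\frac{Y_\gamma}{d_\gamma}+\frac34R_\gamma+\frac34(n_\gamma+1)d_\gamma\right).
\end{equation}

Let $\varsigma(z)$ be the distance from $z$ to the nearest corner. Put $s(z)=\min\{\varsigma(z),d_\gamma\}$ on $I_\gamma$, and $s=0$ on the semi-infinite rods. For $\rho\geq s(z)$ define $\Phi=(0,\rho e^y)$. For $\rho<s(z)$ let $\Phi(\rho,z)$ be the point at distance $\log(s/\rho)$ along the geodesic ray from $\Phi(s(z),z)$ to $[v(z)]$.

This map is locally Lipschitz on the open half-plane and equals $\Phi_b$ outside a compact set. Near an interior point of a rod it approaches $[v(z)]$ at the same rate as the model. Near a corner $y=-\log r_k+O(1)$. So $\Phi$ is bounded where $\rho\geq|z-z_k|$, and elsewhere it lies at distance $\log(r_k/\rho)+O(1)$ along a ray from a bounded set to $[v(z)]$. The corner model behaves in the same way. Hence $\Phi$ is a competitor in Lemma \ref{comparison}.

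We evaluate \eqref{functional} on each line of constant $z$. For $\rho>s$ the bulk integrand is $\frac\rho4|\nabla y|^2+\frac12y_\rho$, and by \eqref{busemann},
\begin{equation}\label{bdyterm}
\frac12\left(B_v(\Phi)-\log\rho\right)=\frac y2+\frac12\log\left(a(v)^2+\frac{\tau(v)^2}{\rho^2e^{2y}}\right).
\end{equation}
For $\rho<s$ the bulk integrand is $\frac\rho4|\Phi_z|^2$, and $B_v(\Phi)-\log\rho$ is independent of $\rho$. The integral of $\frac12y_\rho$ cancels the first term on the right of \eqref{bdyterm}, and the second term vanishes for $v=(1,0)$. Writing $Y(z)=s(z)e^{y(s(z),z)}$, we obtain
\begin{equation}\label{value}
\cI(\Phi)=\frac14\iint_{\rho>s}\rho|\nabla y|^2+\frac14\iint_{\rho<s}\rho|\Phi_z|^2+\frac12\int_{z_1}^{z_N}\log\left(a(v(z))^2+\frac{\tau(v(z))^2}{Y(z)^2}\right)dz .
\end{equation}

For $z\in I_\gamma$ we have $y_\gamma(s(z),z)=\log(Y_\gamma/s(z))$, and so $Y(z)\geq Y_\gamma$. Thus the last term of \eqref{value} is at most $-\sum_\gamma\lambda_\gamma L_\gamma$.

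It remains to bound the middle term. We have $|s'|/s\leq1/\varsigma$. Along the curve $\rho=s(z)$ over $I_\gamma$, the functions $\delta_{\gamma'}$ and $\nu_{\gamma'}$ with $\gamma'\neq\gamma$ are $1$-Lipschitz in $z$ and at least $\varsigma$. Hence the derivative of $y$ along the curve is at most $1/\varsigma$ in absolute value, and $|Y'|/Y\leq2/\varsigma$. Flowing toward an ideal point for a fixed time does not increase distances, so $|\Phi_z|\leq3/\varsigma$ for $\rho<s$. Each rod of the group therefore contributes at most
\begin{equation}
\frac98\int\frac{s^2}{\varsigma^2}\,dz\leq\frac94\int_0^\infty\min\left\{1,\frac{d_\gamma^2}{t^2}\right\}dt=\frac92\,d_\gamma .
\end{equation}
Adding these estimates to \eqref{outer} gives \eqref{upperineq}, with $\eta_0=\min_\gamma\left(\lambda_\gamma-\frac14\sigma_\gamma\log(Y_\gamma/d_\gamma)\right)$.
\end{proof}

Call $R_\gamma+6n_\gamma d_\gamma$ the \emph{cost} of a group. Suppose that a group of $n$ rods satisfies the first condition in \eqref{conditions} with constants $Y$ and $\lambda$. We will use two choices of $d$ and $R$, both of which satisfy the second condition.

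If $n\geq3$ and $\lambda\leq1$, take $d=Ye^{-\sqrt{\lambda\log n}}$ and $R=nd$. Then $R\geq Y$ and $\sigma\log(Y/d)=\lambda$, and
\begin{equation}\label{cost1}
\text{cost}=7Yn\,e^{-\sqrt{\lambda\log n}} .
\end{equation}
For arbitrary $n$ and $\lambda$ we may instead take $R=Y$ and $d=Y\min\{1,2e^{-4\lambda}\}$, which gives
\begin{equation}\label{cost2}
\text{cost}\leq Y\left(1+12\,n\,e^{-4\lambda}\right).
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{masschi}}\label{sec6}

\subsection{The mass inequality and the upper bound for the count}
Consider a toric AF$_\beta$ instanton with $N$ corners, so that $D_k=1$ for all $k$. By Proposition \ref{alpha}(iii) and (iv), the function
\begin{equation}
f=e^{4\alpha}-1-\sum_{k=1}^N\frac1{4r_k^2}
\end{equation}
satisfies $f\geq0$ and $\Delta_2(\rho f)\leq0$. In particular $\alpha>0$, and so $m>0$.

We claim that $\int_\R f_\rho\,dz\leq0$ for every $\rho>0$. Let $\varphi\geq0$ be a smooth compactly supported function equal to $1$ near the origin, and set $U(\rho)=\rho\int f\varphi(z/Z)\,dz\geq0$. Since $f$ is bounded for large $|z|$, integration by parts gives $U''\leq C\rho/Z$ for large $Z$. Taylor's formula at $\rho$, evaluated at points tending to $0$, then gives $U(\rho)-\rho U'(\rho)\geq-C\rho^3/Z$. The left side equals $-\rho^2\int f_\rho\,\varphi(z/Z)\,dz$, and the claim follows as $Z\to\infty$.

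Since $\int_\R r_k^{-2}dz=\pi/\rho$, the claim says that
\begin{equation}\label{flux}
\frac{\pi N}4\leq4\rho\int_\R e^{4\alpha}\left(-\rho\,\alpha_\rho\right)dz .
\end{equation}
We bound the two factors by means of Proposition \ref{alpha}(i) and (ii). First, $-\rho\alpha_\rho\geq0$, and Gauss' law for an infinite cylinder gives $\int_\R(-\rho\alpha_\rho)\,dz\leq2m$. Second, since $\alpha$ is nonincreasing in $\rho$, its value at $(\rho,z)$ is at most its average over the horizontal disk of radius $\rho$ in $\R^3$. The average of $|x-x'|^{-1}$ over such a disk is at most $2/\rho$ for every $x'$, so $\alpha\leq2m/\rho$. Inserting these bounds in \eqref{flux} and choosing $\rho=8m$, we find
\begin{equation}
\frac{\pi N}4\leq8m\rho\,e^{8m/\rho}=64\,e\,m^2 .
\end{equation}
As $\chi(M)=N$ and $\mass(M,g)=4\pi m$, this is \eqref{masschiineq}.

By Lemma \ref{selfint}, at most $5^{N-1}$ equivariant types with $N$ corners carry an instanton. Summing over $N\leq16e\mu^2/\pi^3$ gives $\log\cN_\beta(\mu)\leq16e\pi^{-3}(\log5)\mu^2\leq3\mu^2$.

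\subsection{A family of words}\label{words}
We may assume that $0<\beta<1$. Start with $u_0^+=(0,1)$ and $u_0^-=(-1,1)$. Given $u_j^\pm$ with $\det(u_j^+,u_j^-)=1$ and $\pm a(u_j^\pm)>0$, set
\begin{equation}
w_j=u_j^++u_j^-,\qquad \mathcal T_j=\{u_j^+,u_j^-,w_j\},\qquad q_j=\tau(w_j),\qquad A_j=\max_\pm|a(u_j^\pm)| .
\end{equation}
The next pair is obtained by replacing $u_j^+$ with $w_j$ if $a(w_j)>0$, and $u_j^-$ with $w_j$ if $a(w_j)<0$. This is the Farey algorithm. It continues indefinitely for irrational $\beta$, and for rational $\beta$ we need only $j=0$. Distinct elements of $\mathcal T_j$ have determinant $\pm1$, and
\begin{equation}\label{sizes}
|a(v)|\leq A_j\leq A_0<1,\qquad 1\leq\tau(v)\leq q_j\qquad\text{for }v\in\mathcal T_j .
\end{equation}

For integers $k\geq0$ and $n\geq1$, consider words of the form
\begin{equation}\label{word}
(1,0),\ \mathcal B_0,\ \mathcal B_1,\ \dots,\ \mathcal B_k,\ \mathcal K,\ \mathcal B_k',\ \dots,\ \mathcal B_1',\ \mathcal B_0',\ (1,0),
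\end{equation}
in which every letter differs from its predecessor. The blocks $\mathcal B_j$ and $\mathcal B_j'$ have $4q_j^2$ letters, alternating between $u_j^+$ and $u_j^-$. The core $\mathcal K$ has $n$ letters from $\mathcal T_k$. Fix the blocks preceding the core. There are then $2^n$ possible cores, and we complete each to a word by choosing the first letters of the remaining blocks suitably.

\begin{lemma}\label{wordlemma}
These words are admissible and satisfy \eqref{nocollapse}. They represent at least $2^{n-1}$ equivariant diffeomorphism types.
\end{lemma}

\begin{proof}
Assign level $-1$ to the two end letters, level $j$ to the letters of $\mathcal B_j$ and $\mathcal B_j'$, and level $k+1$ to those of the core. Two letters whose levels differ by at most one lie in a common $\mathcal T_j$, or in $\{(1,0),u_0^+,u_0^-\}$. So they are equal or have determinant $\pm1$. This gives admissibility, and \eqref{nocollapse} for such pairs.

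Suppose that the levels differ by at least two, and let $j\geq1$ be the larger. Both letters have $|a|\leq1$ and $0\leq\tau\leq q_{j-1}$, so their determinant is at most $2q_{j-1}$ in absolute value. An entire block of $4q_{j-1}^2$ letters lies strictly between them, and \eqref{nocollapse} follows.

Finally, if three consecutive letters lie in $\mathcal T_k$, then $e_i=0$ when $v_{i+1}=v_{i-1}$ and $|e_i|=1$ otherwise. So the sequence $(|e_i|)$ determines the core, and each type occurs at most twice.
\end{proof}

\subsection{Arbitrary rotation}
Take $k=0$, and place all $n'=n+32$ finite rods in a single group. By \eqref{sizes} there are $Y>0$ and $\lambda\in(0,1]$, depending only on $\beta$, for which the first condition in \eqref{conditions} holds. Propositions \ref{existence} and \ref{upper}, with \eqref{cost1}, show that each word of Lemma \ref{wordlemma} carries an instanton with
\begin{equation}\label{sublinear}
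\mass(M,g)\leq14\pi Y\,n'e^{-\sqrt{\lambda\log n'}} .
\end{equation}
Given large $\mu$, let $n'$ be the integer part of $(14\pi Y)^{-1}\mu\,e^{\sqrt{\lambda\log\mu}}$. Then $n'\geq\mu$, so the right side of \eqref{sublinear} is at most $\mu$. Hence $\log\cN_\beta(\mu)\geq(n'-33)\log2$, which proves the lower bound in \eqref{count1} for any $c<\sqrt\lambda$.

Instantons of different equivariant types are not isometric. Indeed, the isometry group is compact, since the curvature is nonzero and decays at infinity. Any torus of isometries containing $T^2$ fixes the isolated fixed points of $T^2$, and so embeds in $SO(4)$. Thus $T^2$ is a maximal torus, and maximal tori are conjugate. It follows that $\mathcal Z_\beta\geq\cN_\beta(\mu)\exp(-\ell^2\mu/4\mathsf G)$, which tends to infinity with $\mu$. This completes the proof of Theorem \ref{main}(i).

\subsection{Diophantine rotation}
Assume \eqref{dio}. In what follows constants depend only on $\beta$, $c_0$, and $\epsilon$. Let $t_j=\min_\pm\tau(u_j^\pm)$. The relation $\det(u_j^+,u_j^-)=1$ reads
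\begin{equation}
\tau(u_j^-)\,|a(u_j^+)|+\tau(u_j^+)\,|a(u_j^-)|=1 .
\end{equation}
It implies $1/q_j\leq A_j\leq1/t_j$. It also shows that a member of the pair with $\tau=t_j$ has $|a|\leq2/q_j$, and then \eqref{dio} gives $c_0t_j^{-1-\epsilon}\leq2/q_j$. Since $q_{j+1}-q_j$ is one of the numbers $\tau(u_j^\pm)$, we obtain
\begin{equation}\label{farey}
t_j\geq c\,q_j^{1-\epsilon},\qquad A_j\leq Cq_j^{-1+\epsilon},\qquad q_j+c\,q_j^{1-\epsilon}\leq q_{j+1}\leq2q_j .
\end{equation}

Regard each block of \eqref{word}, and also the core, as a group. Fix $\kappa\geq1$ with $A_0^2(1+\kappa^{-2})<1$. For $\mathcal B_j$ and $\mathcal B_j'$, and for the core when $j=k$, take
\begin{equation}
Y=\kappa q_j^2,\qquad e^{-2\lambda}=A_j^2\left(1+\kappa^{-2}\right).
\end{equation}
The first condition in \eqref{conditions} holds by \eqref{sizes} and $A_j\geq1/q_j$. According to \eqref{cost2} and \eqref{farey}, a block of level $j$ then costs at most $C(q_j^2+q_j^{4\epsilon})\leq Cq_j^2$, and the core costs at most $C(q_k^2+nq_k^{-2+4\epsilon})$. Furthermore
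\begin{equation}
\sum_{j\leq k}q_j^2\leq C\sum_{j\leq k}q_j^{1+\epsilon}(q_{j+1}-q_j)\leq Cq_k^{2+\epsilon}.
\end{equation}

For $n\geq16$ choose $k$ with $q_k\leq n^{1/4}<q_{k+1}\leq2q_k$. By Propositions \ref{existence} and \ref{upper}, each of the words in Lemma \ref{wordlemma} carries an instanton with
\begin{equation}
\chi(M)>n,\qquad \mass(M,g)\leq C\left(q_k^{2+\epsilon}+nq_k^{-2+4\epsilon}\right)\leq Cn^{\frac12+\epsilon}.
\end{equation}
Thus $\cN_\beta(Cn^{1/2+\epsilon})\geq2^{n-1}$, which is the inequality in Theorem \ref{main}(ii). Badly approximable numbers are those satisfying \eqref{dio} with $\epsilon=0$, and almost every $\beta$ satisfies it for every $\epsilon>0$. Combined with \eqref{count1}, this gives the remaining statements of (ii). The case $\epsilon=0$ also proves the second statement of Theorem \ref{masschi}. \qed

\section{Examples}\label{sec7}

\subsection{The Schwarzschild instanton}
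Let $\beta=0$, and consider the word $(1,0),(0,1),(1,0)$. The equilibrium solution with rod length $l$ is the Schwarzschild metric with $m=l/2$, and its angle defect is $\vartheta=\log 2l$; see \cite[Section 8]{AKK}. Hence $\cM(l)=l-l\log2l$ and $\cM'=-\vartheta$, in agreement with Lemma \ref{variation}. The maximum occurs at $l=\frac12$, where the metric is smooth and has mass $\pi$.

\subsection{The golden rotation}
For $\beta=(\sqrt5-1)/2$ we have $w_j=(-F_{j+2},F_{j+3})$, where $F_j$ are the Fibonacci numbers. With $q=q_k$, the blocks in \eqref{word} contain $O(q^2)$ letters in total, and the core may be any sequence of $q^4$ letters from $\mathcal T_k$ in which each letter differs from its predecessor. This produces at least $2^{q^4-1}$ instantons with the same end, each having mass $O(q^2)$.

\subsection{Instantons on a fixed manifold}
The growth in Theorem \ref{main} comes from metrics rather than from diffeomorphism types. A toric manifold with an admissible word and $N$ corners is the complement of a circle in a closed simply connected toric 4-manifold with $b_2=N-2$. By \cite{OR} the closed manifold is a connected sum of copies of $\pm\mathbb{CP}^2$ and $S^2\times S^2$, so there are at most $N$ possibilities. Taking $k=0$ and $N=n+33$, we find for each $\beta\notin\Z$ a single smooth manifold with $\chi=N$ that carries at least $2^{N-34}/N$ pairwise non-isometric AF$_\beta$ Ricci flat metrics. All of them satisfy \eqref{sublinear}.

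\end{document}
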